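\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\intercal}
\newcommand{\On}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\per}{per}

\title{Minor lifts of stable polynomials: exact and approximate spectral containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{minor lift} of a multiaffine polynomial $p$ replaces each monomial by the corresponding principal minor. Blekherman, Kummer, Sanyal, Shu and Sun asked when the eigenvalues of a matrix in the hyperbolicity cone of the lift can be ordered so as to lie in the hyperbolicity cone of $p$. We prove their conjecture that this is possible for all rescaled elementary symmetric polynomials. We also prove it for stable polynomials that, apart from one variable, are symmetric in each of two groups of variables, and for all stable polynomials when the eigenvalues, apart from one, take two values. This covers their five families of examples and removes the smallness and interlacing hypotheses. For an arbitrary stable $p$ of degree $d<n$ and an arbitrary matrix in the cone, we show that containment holds once the positive eigenvalues are multiplied by $6d^2(n-d)^2$.
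\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a real homogeneous polynomial and $e$ a point with $h(e)\neq0$. If $t\mapsto h(v-te)$ is real-rooted for every real $v$, then $h$ is \emph{hyperbolic} with respect to $e$. The points $v$ for which all these roots are nonnegative form the \emph{hyperbolicity cone} $H(h)$. A homogeneous $p\in\R[x_1,\dots,x_n]$ is \emph{stable} if it is hyperbolic with respect to every positive vector. In that case we take $e=\one=(1,\dots,1)$. The nonzero coefficients of such a $p$ have a common sign \cite[Thm.~6.1]{COSW}, and we always normalize them to be positive.

Write $x^S=\prod_{i\in S}x_i$ for $S\subseteq[n]$, and let $X_S$ be the principal submatrix of a real symmetric $n\times n$ matrix $X$ indexed by $S$. A multiaffine polynomial and its \emph{minor lift} are
\[
 p(x)=\sum_{S\subseteq[n]}a_Sx^S,\qquad P(X)=\sum_{S\subseteq[n]}a_S\det(X_S).
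\]
We use capital letters for minor lifts throughout. Blekherman, Kummer, Sanyal, Shu and Sun \cite[Thm.~2.1]{BKSSS} proved that if $p$ is homogeneous and stable, then $P$ is hyperbolic with respect to $I$ and $H(P)$ contains all positive semidefinite matrices. Clearly $\Diag(x)\in H(P)$ if and only if $x\in H(p)$.

An \emph{eigenvalue vector} of $A$ is a list of its eigenvalues, with multiplicity, in any order. The lift $E_k$ of the elementary symmetric polynomial $e_k$ satisfies $E_k(A)=e_k(\lambda)$ for each eigenvalue vector $\lambda$. Two possible extensions of this fact were introduced in \cite{BKSSS}. A stable $p$ has the \emph{spectral containment property} if every $A\in H(P)$ has an eigenvalue vector in $H(p)$. A multiaffine $p$ has the \emph{Schur--Horn property} if every symmetric $A$ has an eigenvalue vector $\lambda$ with $p(\lambda)\ge P(A)$. Both were conjectured to hold for all homogeneous polynomials of the respective kind. The quadratics and the rescalings $e_k(Dx)$, with $D$ positive diagonal, were singled out as cases of special interest \cite[Conj.~9.7 and 9.8]{BKSSS}.

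Spectral containment was established in \cite[Thm.~2.9]{BKSSS} for five families: the $e_k$, linear forms, forms of degree $n-1$ under an interlacing hypothesis, and two kinds of small perturbations of elementary symmetric polynomials. It is also preserved under multiplication by a new variable. The later work of Zhang \cite{Zhang} treats Hadamard-type inequalities for symmetric hyperbolic polynomials and for minor lifts, rather than containment.

One difficulty is that $p(\lambda)>0$ does not locate $\lambda$ in the correct component of $\{p\ne0\}$. This is where interlacing enters in \cite{BKSSS}. We study instead the \emph{local} maxima of $P$ on an orthogonal orbit, which lets us reach a diagonal matrix without leaving the cone. This proves the rescaling conjecture and two further exact results. A separate argument gives an approximate version of containment for every stable polynomial.

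\section{The results in detail}

\subsection{Spectral containment}
We consider three conditions on a multiaffine polynomial $p$ and a vector $\lambda\in\R^n$.
\begin{enumerate}
\item[(A)] $p(x)=q(Dx)$, where $q$ is symmetric and multiaffine and $D$ is a nonnegative diagonal matrix.
\item[(B)] After setting aside one variable, the others can be split into two groups, possibly empty, such that $p$ is symmetric in each group.
\item[(C)] After setting aside one entry of $\lambda$, the others take at most two values.
\end{enumerate}
Conditions (A) and (B) do not restrict $\lambda$, and (C) does not restrict $p$.

\begin{theorem}\label{thm:main}
Let $p$ be homogeneous, multiaffine and stable, and let $A\in H(P)$. Suppose that $p$ and the eigenvalues of $A$ satisfy one of {\rm(A), (B), (C)}. Then $A$ has an eigenvalue vector $\lambda$ with
\[
 \lambda\in H(p)\qquad\text{and}\qquad p(\lambda)\ \ge\ P(A).
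\]
\end{theorem}

\begin{cor}\label{cor:list}
The following polynomials have the spectral containment property:
\begin{enumerate}
\item every nonzero $e_k(Dx)$ with $D$ nonnegative and diagonal;
\item every homogeneous multiaffine stable polynomial of degree $1$ or $n-1$;
\item every stable polynomial of the form $\sum_j c_j\,e_j(x_1,\dots,x_k)\,e_{d-j}(x_{k+1},\dots,x_n)$, and in particular $e_d(x_1,\dots,x_n)+\varepsilon e_d(x_1,\dots,x_k)$ whenever it is stable;
\item $e_2(x_1,x_2,x_3,x_4)-\varepsilon(x_1x_2+x_1x_3)$ whenever it is stable.
\end{enumerate}
\end{cor}

This list contains all five families of \cite[Thm.~2.9]{BKSSS}, and part (1) proves \cite[Conj.~9.8]{BKSSS}. That conjecture was also phrased in terms of diagonal congruence. In this form we obtain it together with an inequality.

\begin{cor}\label{cor:congruence}
Let $X\in H(E_k)$ and let $D$ be positive diagonal. Then $D^{1/2}XD^{1/2}$ has an eigenvalue vector $\lambda$ with $D^{-1}\lambda\in H(e_k)$ and $e_k(D^{-1}\lambda)\ge E_k(X)$.
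\end{cor}

\subsection{Local maxima and the Schur--Horn property}
Theorem~\ref{thm:main} follows from a statement that needs neither stability nor homogeneity. For $\lambda\in\R^n$ define
\[
 P_\lambda\colon \On(n)\to\R,\qquad P_\lambda(U)=P(U\Diag(\lambda)U^\T).
\]

\begin{defi}
A continuous function $\varphi\colon\On(n)\to\R$ \emph{peaks at permutations} if, for every $c\in\R$ and every connected component $C$ of $\{\varphi>c\}$, the maximum of $\varphi$ on $C$ is attained at a signed permutation matrix.
\end{defi}

\begin{theorem}\label{thm:peak}
If a multiaffine polynomial $p$ and a vector $\lambda$ satisfy one of {\rm(A), (B), (C)}, then $P_\lambda$ peaks at permutations. In particular, every multiaffine polynomial satisfying {\rm(A)} or {\rm(B)} has the Schur--Horn property.
\end{theorem}

Case (B) includes $\pm e_d(x_1,\dots,x_k)$ and $x_1(x_2+x_3)$, which were treated by separate arguments in \cite{BKSSS}.

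The variational study of determinants on orbits goes back to Fiedler \cite{Fiedler}. The closest recent work is that of Huang \cite{Huang}, who proves a local rigidity theorem for $\operatorname{Re}(\omega\det(X+T))$, with $T$ complex diagonal, and deduces the Marcus--de Oliveira conjecture for one Hermitian summand. We do not use these results. In cases (B) and (C), the statement about the \emph{global} maximum can also be derived from Lyons's stochastic domination theorem \cite[Thm.~6.2]{Lyons}. For containment we need the statement about each component.

\subsection{Arbitrary polynomials}
Without (A), (B) or (C), we prove both properties up to a factor. Write $\lambda=\lambda^+-\lambda^-$ for the coordinatewise decomposition into positive and negative parts.

\begin{theorem}\label{thm:approx}
Let $p$ be a homogeneous multiaffine stable polynomial of degree $d$ with $0<d<n$. Every $A\in H(P)$ has an eigenvalue vector $\lambda$ with
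\[
 6d^2(n-d)^2\,\lambda^+-\lambda^-\ \in\ H(p).
\]
\end{theorem}

The factor depends neither on the coefficients of $p$ nor on the ratios between eigenvalues. For the Schur--Horn inequality on positive semidefinite matrices, it suffices to scale the eigenvalues by an absolute constant.

\begin{theorem}\label{thm:approxSH}
Let $p$ be homogeneous and multiaffine of degree $d$ with nonnegative coefficients. Every positive semidefinite $A$ has an eigenvalue vector $\lambda$ with $(2\mathrm e)^d\,p(\lambda)\ge P(A)$, where $\mathrm e$ is Euler's number.
\end{theorem}

We do not decide the general conjectures of \cite{BKSSS}, or their quadratic case. See Section~\ref{sec:open}.

\section{From local maxima to spectral containment}\label{sec:transfer}
This section deduces Theorem~\ref{thm:main} and its corollaries from Theorem~\ref{thm:peak}. We use the following standard facts from \cite{Garding}.

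\begin{lemma}\label{lem:garding}
Let $h$ be hyperbolic of degree $d$ with respect to $e$, with $h(e)>0$.
\begin{enumerate}
\item $H(h)$ is a closed convex cone. Its interior is $\{v\in H(h):h(v)>0\}$, and this is the connected component of $\{h\ne0\}$ containing $e$.
\item Let $u$ be in the interior of $H(h)$ and let $v\in H(h)$. Then $h(u-sv)=h(u)\prod_{j=1}^d(1-s\theta_j)$ with all $\theta_j\ge0$. Moreover, $u-v\in H(h)$ if and only if all $\theta_j\le1$.
\end{enumerate}
\end{lemma}

Let $\varphi$ be continuous on $\On(n)$ and let $C$ be a component of $\{\varphi>c\}$. Then $C$ is open and $\varphi=c$ on its boundary. So the set $M$ of maximizers of $\varphi$ on $C$ is nonempty and compact, and consists of local maxima of $\varphi$ on $\On(n)$. Any connected set that meets $M$ and on which $\varphi$ is constant is contained in $M$. We keep the notation $M$, and use these observations freely, in Sections~\ref{sec:transfer}--\ref{sec:blocks}.

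\begin{lemma}\label{lem:limit}
A uniform limit of functions that peak at permutations also peaks at permutations.
\end{lemma}

\begin{proof}
Let $\varphi_j\to\varphi$ uniformly, let $c,C,M$ be as above, and pick $U\in M$. Put $\delta=(\varphi(U)-c)/2$. For large $j$ we have $|\varphi_j-\varphi|<\delta$ everywhere. Then $U\in\{\varphi_j>c+\delta\}\subseteq\{\varphi>c\}$, so the component of $U$ in the first set lies in $C$. It contains a signed permutation matrix $W_j$ with $\varphi_j(W_j)\ge\varphi_j(U)$. Some $W\in C$ equals $W_j$ for infinitely many $j$, and then $\varphi(W)\ge\varphi(U)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $p$ be homogeneous, multiaffine and stable, and let $A\in H(P)$ have eigenvalue vector $\lambda$. If $P_{\lambda+\varepsilon\one}$ peaks at permutations for every $\varepsilon>0$, then some rearrangement $\lambda'$ of $\lambda$ satisfies $\lambda'\in H(p)$ and $p(\lambda')\ge P(A)$.
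\end{lemma}

\begin{proof}
Write $A=U\Diag(\lambda)U^\T$. The matrix $A+\varepsilon I$ is in the interior of $H(P)$, so $U$ lies in a component $C$ of $\{P_{\lambda+\varepsilon\one}>0\}$. The set
\[
 \{V\Diag(\lambda+\varepsilon\one)V^\T: V\in C\}
\]
is connected, contains $A+\varepsilon I$, and avoids the zeros of $P$. By Lemma~\ref{lem:garding} it lies in $H(P)$. A maximizing signed permutation matrix in $C$ therefore gives a rearrangement $\lambda'$ with $\lambda'+\varepsilon\one\in H(p)$ and $p(\lambda'+\varepsilon\one)\ge P(A+\varepsilon I)$. The same $\lambda'$ works along a sequence $\varepsilon\to0$, and we pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (A), (B) and (C) are unchanged when $\lambda$ is replaced by $\lambda+\varepsilon\one$. Combine Theorem~\ref{thm:peak} with Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
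Part (1) and the linear forms satisfy (A). Part (3) satisfies (B), and so does (4), with groups $\{x_2,x_3\}$ and $\{x_4\}$. Now let $p=\sum_ia_ix^{[n]\setminus\{i\}}$. If all $a_i>0$, then $p$ is a multiple of $e_{n-1}(Dx)$ with $D_{ii}=1/a_i$. By Lemma~\ref{lem:limit}, every $P_\lambda$ still peaks at permutations when some $a_i$ vanish. So Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congruence}]
Let $p(x)=e_k(D^{-1}x)$, so that $P(A)=E_k(D^{-1/2}AD^{-1/2})$. The linear isomorphisms $x\mapsto D^{-1}x$ and $A\mapsto D^{-1/2}AD^{-1/2}$ preserve the positive orthant and the positive definite cone. By Lemma~\ref{lem:garding} they carry $H(p)$ onto $H(e_k)$ and $H(P)$ onto $H(E_k)$. Apply Theorem~\ref{thm:main} to $A=D^{1/2}XD^{1/2}$.
\end{proof}

\section{Rescaled symmetric polynomials}
We now prove Theorem~\ref{thm:peak} under (A). The \emph{graph} of a symmetric matrix has an edge $ij$ for each nonzero off-diagonal entry. Our first lemma shows that if the graph of $A$ is connected, then rotating $A$ moves the spectrum of $D^{1/2}AD^{1/2}$ freely, subject only to a fixed determinant. The corresponding idea for sums of matrices goes back to Horn \cite{Horn}.

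\begin{lemma}\label{lem:submersion}
Let $D$ be an $m\times m$ diagonal matrix with distinct positive diagonal entries. Let $A$ be symmetric and invertible with connected graph, and put $Y=D^{1/2}AD^{1/2}$. The map
\[
 \Theta(R,V)=VD^{1/2}RAR^\T D^{1/2}V^\T
\]
sends every neighborhood of $(I,I)$ in $\SO(m)^2$ onto a neighborhood of $Y$ in the hypersurface of symmetric matrices with determinant $\det Y$.
\end{lemma}

\begin{proof}
The hypersurface contains the image of $\Theta$, and is smooth at $Y$ with normal $Y^{-1}$ for the trace inner product. By the implicit function theorem, it suffices to show that every symmetric $Z$ orthogonal to the image of the differential is a multiple of $Y^{-1}$.

That image consists of the matrices $D^{1/2}[K,A]D^{1/2}+[L,Y]$ with $K,L$ skew-symmetric. Hence $Z$ commutes with $Y$, and $D^{1/2}ZD^{1/2}$ commutes with $A$. Consequently both
\[
 N=ZY\qquad\text{and}\qquad D^{1/2}ZD^{1/2}A=D^{1/2}ND^{-1/2}
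\]
are symmetric. This gives $DN=ND$, so $N$ is diagonal. Since $N$ commutes with $Y$, we have $N_{ii}=N_{jj}$ whenever $Y_{ij}\ne0$. The graph of $Y$ is connected, so $N$ is scalar.
\end{proof}

The next lemma is a multiplicative analogue of a theorem of Kova\v{c}ec, Kuhlmann and Riener \cite{KKR}. The device of maximizing the number of distinct coordinates is taken from there.

\begin{lemma}\label{lem:symmetric}
Let $f=\sum_{k=0}^mc_ke_k$ on $\R^m$. Let $y$ have nonzero coordinates, not all equal. If $y$ is a local maximum of $f$ on $\{z:e_m(z)=e_m(y)\}$, then $c_1=\dots=c_{m-1}=0$.
\end{lemma}

\begin{proof}
Take an open neighborhood of $y$ in the hypersurface on which $f\le f(y)$. Among its points with value $f(y)$, choose a point $z$ with the largest number of distinct coordinates. Then $z$ is a local maximum and its coordinates are not all equal.

For $i\ne j$, let $z^{ij}$ be $z$ with coordinates $i,j$ deleted. Replacing $(z_i,z_j)$ by $(sz_i,z_j/s)$ changes $f$ by
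\[
 \beta_{ij}\,(sz_i+z_j/s-z_i-z_j),\qquad\text{where}\quad \beta_{ij}=\sum_{k=1}^{m-1}c_ke_{k-1}(z^{ij}).
\]
If $z_i\ne z_j$, differentiating at $s=1$ gives $\beta_{ij}=0$, so $f$ is constant along this curve. If the value $z_i$ were repeated, we could choose $j$ with $z_j\neq z_i$, and a small move along the curve would increase the number of distinct coordinates. Thus all coordinates of $z$ are distinct and all $\beta_{ij}$ vanish.

Let $\ell$ be the linear functional on polynomials of degree at most $m-2$ with $\ell(t^{m-1-k})=c_k$. For each $i<m$ we have
\[
 \ell\Bigl(\prod_{j\ne i,m}(t+z_j)\Bigr)=\beta_{im}=0 .
\]
Up to scaling, these $m-1$ products are the Lagrange basis for the nodes $-z_1,\dots,-z_{m-1}$. Hence $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak} under {\rm(A)}]
By Lemma~\ref{lem:limit}, we may assume that the diagonal entries of $D$ are distinct and positive, and that the entries of $\lambda$ are distinct and nonzero. Since $q$ is a linear combination of the $e_k$, the number $P(X)=Q(D^{1/2}XD^{1/2})$ is the value of $q$ at the eigenvalues of $D^{1/2}XD^{1/2}$.

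Choose $U\in M$ so that the graph of $A=U\Diag(\lambda)U^\T$ has as many components as possible. If $A$ is diagonal, then $U$ is a signed permutation matrix and we are done. Suppose instead that $J$ is a component with $m=|J|\ge2$. For $R\in\SO(m)$, let $\widetilde R$ act as $R$ on the coordinates in $J$ and fix the others. Then
\[
 P_\lambda(\widetilde RU)=f\bigl(\text{eigenvalues of }D_J^{1/2}RA_JR^\T D_J^{1/2}\bigr).
\]
Here $f$ is the symmetric multiaffine polynomial in $m$ variables obtained by substituting into $q$ the eigenvalues of the complementary block of $D^{1/2}AD^{1/2}$.

Write $Y=D_J^{1/2}A_JD_J^{1/2}=W\Diag(y)W^\T$ with $W$ orthogonal. As $Y$ is invertible and not diagonal, the $y_i$ are nonzero and not all equal. If $z$ is close to $y$ and $e_m(z)=e_m(y)$, then Lemma~\ref{lem:submersion} gives $W\Diag(z)W^\T=\Theta(R,V)$ with $R$ close to $I$. Since $U$ is a local maximum, $f(z)\le f(y)$.

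Lemma~\ref{lem:symmetric} now shows that $f=c_0+c_me_m$. So $P_\lambda(\widetilde RU)$ does not depend on $R$. Because $\SO(m)$ is connected, $\widetilde RU\in M$ for all $R$. Taking $R$ to diagonalize $A_J$ increases the number of components, a contradiction.
\end{proof}

\section{Two groups of variables and two eigenvalues}\label{sec:blocks}
Cases (B) and (C) of Theorem~\ref{thm:peak} both reduce to a statement about two nested subspaces. For $U\in\On(n)$ and $|S|=k$, put
\[
 \mu_k(S)=\det(U_{S,[k]})^2 ,
\]
where $U_{S,T}$ is the submatrix with rows $S$ and columns $T$. By Cauchy--Binet, $\mu_k$ is a probability distribution. For $0\le r<n$, let $\mathcal F_r$ be the vector space of functions
\[
 \varphi(U)=\sum_{|S|=r}b_S\,\mu_r(S)+\sum_{|T|=r+1}b_T\,\mu_{r+1}(T)
\]
with arbitrary real coefficients. The summation over indices in the next proof is in the spirit of the positive influence argument of Feder and Mihail \cite{FM}.

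\begin{prop}\label{prop:flag}
Every $\varphi\in\mathcal F_r$ peaks at permutations.
\end{prop}

\begin{proof}
For $l\in[n]$ put $\rho_l=\sum_{k\le r}U_{lk}^2$ and $\rho'_l=\sum_{k\le r+1}U_{lk}^2$. Multiplying row $l$ by $\sqrt{1+t}$ and applying Cauchy--Binet to the first $r$ columns gives
\[
 \sum_S(1+t\,1_{l\in S})\,\mu_r(S)=1+t\rho_l .
\]
Thus $\rho_l$ is the probability that $l\in S$ under $\mu_r$, and likewise for $\rho'_l$ and $\mu_{r+1}$. Call $l$ \emph{settled} if $\rho_l,\rho'_l\in\{0,1\}$. Choose $U\in M$ with as many settled indices as possible, and define
\[
 \sigma_l=\sum_Sb_S\mu_r(S)(1_{l\in S}-\rho_l),\qquad
 \tau_l=\sum_Tb_T\mu_{r+1}(T)(1_{l\in T}-\rho'_l).
\]
We have $\tau_l=0$ for settled $l$. Also $\sum_l\tau_l=0$, since $|T|=r+1=\sum_l\rho'_l$. We will show that $\tau_l>0$ for every unsettled $l$, which forces all indices to be settled.

Let $l$ be unsettled. For $t>-1$, obtain $U(t)\in\On(n)$ by multiplying row $l$ of $U$ by $\sqrt{1+t}$ and applying Gram--Schmidt to the columns. This is a continuous curve with $U(0)=U$. Along it, $\mu_r(S)$ is multiplied by $(1+t\,1_{l\in S})/(1+t\rho_l)$, and similarly for $\mu_{r+1}$. Therefore
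\[
 \varphi(U(t))-\varphi(U)=\frac{t\sigma_l}{1+t\rho_l}+\frac{t\tau_l}{1+t\rho'_l}.
\]
There is a local maximum at $t=0$, so $\sigma_l=-\tau_l$ and
\[
 \varphi(U(t))-\varphi(U)=-\frac{t^2\,\tau_l\,(\rho'_l-\rho_l)}{(1+t\rho_l)(1+t\rho'_l)}.
\]
It follows that $\tau_l(\rho'_l-\rho_l)\ge0$.

Suppose that equality holds. Then the whole curve lies in $M$, and so does any limit point as $t\to\infty$. At such a point $l$ is settled, because $(1+t)\rho/(1+t\rho)$ tends to $1$ if $\rho>0$ and is zero if $\rho=0$. Previously settled indices remain settled, because the supports of $\mu_r$ and $\mu_{r+1}$ are constant along the curve. This contradicts the choice of $U$. So the inequality is strict, and $\rho'_l\ge\rho_l$ gives $\tau_l>0$.

Hence all indices are settled. Each row of $U$ is then supported in one of the column sets $[r]$, $\{r+1\}$ and $\{r+2,\dots,n\}$. So $U$ is a permutation matrix times a block diagonal orthogonal matrix. Right multiplication by the connected group $\SO(r)\times\{1\}\times\SO(n-r-1)$ preserves $\varphi$, and it moves $U$ to a signed permutation matrix.
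\end{proof}

\begin{lemma}\label{lem:threelevel}
Let $\nu=(\alpha,\dots,\alpha,\gamma,\beta,\dots,\beta)$, with $\gamma$ in position $r+1$ and $\alpha\ne\beta$. Then $P_\nu\in\mathcal F_r$ for every multiaffine $p$.
\end{lemma}

\begin{proof}
Let $V$ consist of the first $k$ columns of $U$, and let $\one_S$ be the indicator vector of $S$. We claim that
\begin{equation}\label{eq:twolevel}
 P\bigl(\beta I+(\alpha-\beta)VV^\T\bigr)=\sum_{|S|=k}p\bigl(\beta\one+(\alpha-\beta)\one_S\bigr)\,\mu_k(S).
\end{equation}
By linearity it is enough to take $p=\prod_i(1+z_ix_i)$ with $z$ generic. Then $P(X)=\det(I+ZX)$ for $Z=\Diag(z)$. Since $V^\T V=I$, the left side of \eqref{eq:twolevel} equals
\[
 \det(I+\beta Z)\,\det\bigl(V^\T(I+\beta Z)^{-1}(I+\alpha Z)V\bigr),
\]
and Cauchy--Binet turns this into the right side.

Minors are affine along rank-one directions, so $P_\nu$ is affine in $\gamma$. It is thus a linear combination of the functions obtained for $\gamma=\beta$ and $\gamma=\alpha$. These are given by \eqref{eq:twolevel} with $k=r$ and $k=r+1$.
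\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak} under {\rm(B)} or {\rm(C)}]
Reordering the variables or the entries of $\lambda$ multiplies $U$ by a permutation matrix, which does not affect the claim. Under (C), we may therefore assume that $\lambda$ has the form in Lemma~\ref{lem:threelevel}, allowing $r=0$. Then Proposition~\ref{prop:flag} applies.

Under (B), assume that $p$ is symmetric in $x_1,\dots,x_r$ and in $x_{r+2},\dots,x_n$. The space of such multiaffine polynomials is spanned by the products $\prod_i(1+\nu_ix_i)$ with $\nu$ as in Lemma~\ref{lem:threelevel}. Indeed, the coefficients of this product as a polynomial in $\alpha,\beta,\gamma$ form a basis of the space. The lift of such a product takes the value
\[
 \det\bigl(I+\Diag(\nu)\,U\Diag(\lambda)U^\T\bigr)=\det\bigl(I+\Diag(\lambda)\,U^\T\Diag(\nu)U\bigr)=G_\nu(U^\T),
\]
where $G$ is the lift of $\prod_i(1+\lambda_ix_i)$. By Lemma~\ref{lem:threelevel} and linearity, $P_\lambda(U)=\varphi(U^\T)$ for some $\varphi\in\mathcal F_r$. Transposition is a homeomorphism of $\On(n)$ that preserves signed permutation matrices, so Proposition~\ref{prop:flag} applies again.
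\end{proof}

\section{Approximate spectral containment}
We prove Theorem~\ref{thm:approx} by choosing a good $d\times d$ pivot in the matrix of eigenvectors. The pivot is sampled with weights involving squared minors, as in volume sampling \cite{DRVW}. The eigenvalues are then ordered by the following consequence of Schur's theorem. For the standard matrix facts used here, see \cite{HJ}.

\begin{lemma}\label{lem:schur}
Let $L$ be an invertible matrix with $\|L^{-1}\|\le1$ in operator norm, and let $y\ge0$. The diagonal of $L\Diag(y)L^\T$ is coordinatewise at least some convex combination of rearrangements of $y$.
\end{lemma}

\begin{proof}
Put $Y=\Diag(y)$. The matrix $LYL^\T$ has the same eigenvalues as $Y^{1/2}L^\T LY^{1/2}\succeq Y$. Its ordered eigenvalues therefore dominate those of $Y$, so $LYL^\T\succeq OYO^\T$ for some orthogonal $O$. By Schur's theorem, the diagonal of $OYO^\T$ is a convex combination of rearrangements of $y$.
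\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $m=n-d$ and $\kappa=6d^2m^2$. Replacing $A$ by $A+\varepsilon I$ and letting $\varepsilon\to0$, we may assume that $A$ is in the interior of $H(P)$. Write
\[
 A=U\Diag(\lambda)U^\T,\qquad A^\pm=U\Diag(\lambda^\pm)U^\T,\qquad N=\{k:\lambda_k<0\}.
\]
For $d$-element sets $S,T$ define
\[
 w(S,T)=a_S\det(U_{S,T})^2\prod_{k\in T}|\lambda_k|,
\]
and let $w_j$ be the total weight of the pairs with $|T\cap N|=j$. Cauchy--Binet gives $P(A^+-sA^-)=\sum_j(-s)^jw_j$. We have $A^-\in H(P)$, and $A^+=A+A^-$ is in the interior of $H(P)$. Lemma~\ref{lem:garding}(2) therefore gives $w_0>0$ and $w_1\le d\,w_0$.

\emph{Choice of the pivot.} Sample a pair $(B,T)$ with $T\cap N=\emptyset$ with probability $w(B,T)/w_0$. With $b\in B$, $i\notin B$, $t\in T$ and $k\in N$, put
\begin{gather*}
 R_1=\sum_{b,i}\frac{w(B-b+i,T)}{w(B,T)},\qquad
 R_2=\sum_{t,k}\frac{w(B,T-t+k)}{w(B,T)},\\
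 R_3=\sum_{b,i,t,k}\frac{w(B-b+i,T-t+k)}{w(B,T)}.
\end{gather*}
A given set arises as $B-b+i$ from $dm$ sets $B$. A given set with one element in $N$ arises as $T-t+k$ from at most $m$ sets $T$. Hence
\[
 \mathbb ER_1\le dm,\qquad \mathbb ER_2\le m\,\frac{w_1}{w_0}\le dm,\qquad \mathbb ER_3\le dm^2\,\frac{w_1}{w_0}\le d^2m^2.
\]
Fix a pair of positive weight with $(R_1+R_2)/(dm)+R_3/(dm)^2\le3$. Then $R_1R_2\le\frac14(R_1+R_2)^2\le dm(R_1+R_2)$, and so
\begin{equation}\label{eq:pivot}
 2R_1R_2+2R_3\ \le\ \kappa .
\end{equation}
For this pair, $a_B>0$, the matrix $U_{B,T}$ is invertible, and $\lambda_t>0$ for all $t\in T$.

\emph{The neighboring minors.} Define
\[
 W=U_{B,T}^{-1},\qquad F=U_{B^c,T}W,\qquad G=WU_{B,T^c},\qquad V=U_{B^c,T^c}-U_{B^c,T}WU_{B,T^c}.
\]
Since $U^{-1}=U^\T$, the Schur complement $V$ has inverse $(U_{B^c,T^c})^\T$. Thus $\|W^{-1}\|\le1$ and $\|V^{-1}\|\le1$. Cramer's rule gives
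\begin{gather*}
 \frac{\det U_{B-b+i,T}}{\det U_{B,T}}=\pm F_{ib},\qquad
 \frac{\det U_{B,T-t+k}}{\det U_{B,T}}=\pm G_{tk},\\
 \frac{\det U_{B-b+i,T-t+k}}{\det U_{B,T}}=\pm(W_{tb}V_{ik}+F_{ib}G_{tk}).
\end{gather*}
For the last identity, the bordered matrix $U_{B+i,T+k}$ has determinant $\pm V_{ik}\det U_{B,T}$, and the $(t,b)$ entry of its inverse is $W_{tb}+G_{tk}F_{ib}/V_{ik}$. The case $V_{ik}=0$ follows by continuity in the corner entry.

Put
\[
 c_{bi}=\frac{a_{B-b+i}}{a_B},\qquad r_b=\sum_{t\in T}\frac{W_{tb}^2}{\lambda_t},\qquad s_i=\sum_{k\notin T}V_{ik}^2\lambda_k^- .
\]
Multiply the inequality $W_{tb}^2V_{ik}^2\le2(W_{tb}V_{ik}+F_{ib}G_{tk})^2+2F_{ib}^2G_{tk}^2$ by $c_{bi}\lambda_k^-/\lambda_t$ and sum over all four indices. By \eqref{eq:pivot},
\begin{equation}\label{eq:bilinear}
 \sum_{b\in B,\ i\notin B}c_{bi}\,r_b\,s_i\ \le\ 2R_3+2R_1R_2\ \le\ \kappa.
\end{equation}

\emph{Ordering the eigenvalues.} Apply Lemma~\ref{lem:schur} to $W^\T$ and $(1/\lambda_t)_{t\in T}$, and to $V$ and $(\lambda_k^-)_{k\notin T}$. We obtain a random assignment $(x_b)_{b\in B}$ of the eigenvalues indexed by $T$ with $\mathbb E(1/x_b)\le r_b$. We also obtain a random assignment $(x_i)_{i\notin B}$ of the other eigenvalues with $\mathbb E\,x_i^-\le s_i$. Take the two independently. By \eqref{eq:bilinear}, some outcome is an eigenvalue vector $x$ with
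\[
 \sum_{b\in B,\ i\notin B}c_{bi}\,\frac{x_i^-}{x_b}\ \le\ \kappa .
\]

Let $y$ equal $\kappa x$ on $B$ and vanish elsewhere. Then $y\ge0$ and $p(y)=a_By^B>0$, so $y$ is in the interior of $H(p)$. Write $p(y-sx^-)=p(y)\prod_j(1-s\theta_j)$ with $\theta_j\ge0$, as in Lemma~\ref{lem:garding}(2). Comparing the coefficients of $s$ gives
\[
 \sum_j\theta_j=\sum_{b\in B,\ i\notin B}c_{bi}\,\frac{x_i^-}{\kappa x_b}\ \le\ 1 .
\]
Hence $y-x^-\in H(p)$. Since $\kappa x^+-y\ge0$, we conclude that $\kappa x^+-x^-\in H(p)$.
\end{proof}

\section{An approximate Schur--Horn inequality}
The proof of Theorem~\ref{thm:approxSH} uses independent rounding, of the kind familiar from determinant maximization \cite{Nikolov}. We write $\circ$ for the entrywise product.

\begin{lemma}\label{lem:per}
Every real $d\times d$ matrix $V$ satisfies $\per(V\circ V)\ge \mathrm e^{-d}\det(V)^2$.
\end{lemma}

\begin{proof}
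By continuity assume that $V$ has no zero entries. Rescaling a row or column multiplies both sides by the same factor. By Sinkhorn's theorem \cite{Sinkhorn}, we may thus assume that $V\circ V$ is doubly stochastic. Then $\det(V)^2\le1$ by Hadamard's inequality. The permanent of a doubly stochastic matrix is at least $d!/d^d\ge\mathrm e^{-d}$ by the theorem of Egorychev and Falikman \cite{Egorychev,Falikman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approxSH}]
Write $A=U\Diag(\lambda)U^\T$. Independently for each $k$, send the index $k$ to position $i$ with probability $U_{ik}^2$. Let $N_i$ be the number of indices sent to $i$. Let $\xi_i$ be the largest of the corresponding eigenvalues, with $\xi_i=0$ if $N_i=0$. Distributing the unused eigenvalues over the empty positions produces an eigenvalue vector that dominates $\xi$. Since $p$ has nonnegative coefficients, it suffices to prove that $\mathbb E\,\xi^S\ge(2\mathrm e)^{-d}\det A_S$ whenever $|S|=d$.

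For an injection $\sigma\colon S\to[n]$, let $\Omega_\sigma$ be the event that $\sigma(i)$ is sent to $i$ for all $i\in S$. Its probability is $\prod_{i\in S}U_{i\sigma(i)}^2$. Bounding each maximum below by an average gives
\[
 \xi^S\ \ge\ \sum_{\sigma:\ \Omega_\sigma\text{ occurs}}\ \prod_{i\in S}\frac{\lambda_{\sigma(i)}}{N_i}.
\]
Conditionally on $\Omega_\sigma$, each $N_i$ with $i\in S$ has mean $1+\sum_{k\notin\sigma(S)}U_{ik}^2\le2$. The function $\prod_it_i^{-1}$ is convex on the positive orthant. By Jensen's inequality, the conditional mean of $\prod_{i\in S}N_i^{-1}$ is at least $2^{-d}$. Lemma~\ref{lem:per} and Cauchy--Binet now give
\begin{align*}
 \mathbb E\,\xi^S\ &\ge\ 2^{-d}\sum_{|T|=d}\per(U_{S,T}\circ U_{S,T})\prod_{k\in T}\lambda_k\\
 &\ge\ (2\mathrm e)^{-d}\sum_{|T|=d}\det(U_{S,T})^2\prod_{k\in T}\lambda_k\ =\ (2\mathrm e)^{-d}\det A_S.\qedhere
\end{align*}
\end{proof}

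\section{Open problems}\label{sec:open}

\subsection{Local maxima}
Some hypothesis is necessary in Theorem~\ref{thm:peak}.

\begin{example}
Index rows and columns by $\mathbb Z/7$, let $K=\{0,1,2,4\}$, and let $\lambda\in\R^7$ have distinct entries. Put
\[
 p(x)=-\sum_{i,k:\ k-i\notin K}\frac{\prod_{j\ne i}(x_j-\lambda_k)}{\prod_{j\ne k}(\lambda_j-\lambda_k)}.
\]
The lift of each numerator is a diagonal entry of the adjugate of $X-\lambda_kI$. Hence $P_\lambda(U)=-\sum_{k-i\notin K}U_{ik}^2$. This function vanishes at the orthogonal circulant matrix $U_0$ with first row $\frac12(-1,1,1,0,1,0,0)$.

Any zero $U$ close to $U_0$ has the same support as $U_0$. For $s\in\{1,2,4\}$, rows $i$ and $i+s$ overlap exactly in columns $i+s$ and $i+2s$, and these columns overlap exactly in those rows. The two orthogonality relations give
\[
 |U_{i,i+s}|=|U_{i+s,i+2s}|,\qquad |U_{i,i+2s}|=|U_{i+s,i+s}|.
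\]
So all nonzero entries have absolute value $\frac12$, and $U=U_0$. Thus $U_0$ is a strict local maximum, and $P_\lambda$ does not peak at permutations.
\end{example}

This example concerns local maxima only, and does not decide either conjecture of \cite{BKSSS}. By Lemma~\ref{lem:transfer}, a positive answer to the next question would prove their quadratic conjecture.

\begin{question}
Does $P_\lambda$ peak at permutations for every multiaffine quadratic form $p$ and every $\lambda$?
\end{question}

\subsection{The best factor}
Let $\kappa(n,d)\ge1$ be the smallest number that can replace $6d^2(n-d)^2$ in Theorem~\ref{thm:approx}. Spectral containment for all stable polynomials of degree $d$ in $n$ variables is the assertion $\kappa(n,d)=1$. By Corollary~\ref{cor:list} this holds for $d=1$ and $d=n-1$, and we do not expect our bound to be sharp in the other degrees.

\begin{question}
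Is $\kappa(n,d)$ bounded by an absolute constant, or at least by a function of $d$ alone?
\end{question}

\end{document}
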